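\documentclass[11pt,a4paper]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem*{introthm}{Theorem \ref*{thm:main}}
\newtheorem*{introcor}{Corollary \ref*{cor:low}}

\numberwithin{equation}{section}

\DeclareMathOperator{\divg}{div}
\DeclareMathOperator{\tr}{tr}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathfrak{F}}

\title[A short proof that CMC foliations are minimal]{A short proof that CMC foliations of Euclidean spaces are minimal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Sampaio and da Silva recently proved that if $\R^{n+1}$ is foliated by hypersurfaces of constant mean curvature, the constant being allowed to change from leaf to leaf, then all leaves are minimal and stable. This settled a conjecture of Meeks, P\'erez and Ros. We give a short, self-contained proof of their theorem. Minimality follows from one pointwise identity in Cartesian coordinates, one bump function and a dilation. Stability comes from the same computation.
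\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Solomon \cite{Solomon} asked in 1986 whether, for $n\le7$, properly embedded minimal hypersurfaces can foliate $\R^{n+1}$ without being parallel hyperplanes. More generally, call a codimension one foliation \emph{CMC} if each leaf has constant mean curvature, with a constant that may depend on the leaf. In 2008, Meeks, P\'erez and Ros \cite[Conjecture 5.1]{MPR} predicted the following.

\begin{conjecture}\label{conj:minimal}
In every dimension, a CMC foliation of $\R^{n+1}$ has only minimal leaves.
\end{conjecture}

\begin{conjecture}\label{conj:flat}
For $n\le7$, the leaves of such a foliation are parallel hyperplanes.
\end{conjecture}

For $n=2$, both statements were proved by Barbosa, Gomes and Silveira \cite{BGS} when all leaves have the same mean curvature, and by Meeks \cite{Meeks} in general. Oshikiri \cite{Osh02} later simplified Meeks's proof. Conjecture \ref{conj:minimal} for $n\le4$ is in \cite{MPR}. In October 2026, Sampaio and da Silva \cite{SS} proved Conjecture \ref{conj:minimal} for all $n$ and deduced Conjecture \ref{conj:flat} for $n\le6$. In \cite{SS2} they extended their method, with a longer argument, to manifolds whose sectional curvature is bounded below. We know of no other proof that covers all dimensions.

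The purpose of this article is to give a simpler proof of the main theorem of \cite{SS}.

\begin{introthm}
All leaves of a CMC foliation of $\R^{n+1}$ are minimal and stable.
\end{introthm}

Its low-dimensional consequence then follows, as in \cite{SS}, from the stable Bernstein theorem. We do not simplify that deduction.

\begin{introcor}
For $n\le6$, the leaves of a CMC foliation of $\R^{n+1}$ are parallel hyperplanes.
\end{introcor}

Let $N$ be the unit normal of the foliation, $h=\divg N$, and $P=I-N\otimes N$. The product rule alone gives an identity from which we read off
\begin{equation}\label{eq:intro}
\partial_i\partial_j\big(h^{2n}P_{ij}\big)+\frac{2n+2}{2n+1}\,\partial_i\big(h^{2n+1}N_i\big)\le-\frac{h^{2n+2}}{2n}.
\end{equation}
Since $N$ and $P$ are bounded, a power of $h$ is dominated by derivatives of terms of lower order in $h$. On the whole space this forces $h=0$.

The proof in \cite{SS} starts instead from a vector field of nonnegative divergence. That field contains $T=\nabla_NN$, for which no bound is available, and the resulting error term is removed by a second identity, based on the divergence and the Laplacian of the leaves. The estimate is then closed with a family of cutoffs, two H\"older inequalities and a quadratic inequality. Our starting point is that $h^{2n}T$ is already the divergence of the matrix $-h^{2n}P$, up to the harmless term $h^{2n+1}N$. Thus $T$ never meets the test function, and minimality needs no calculus on the leaves. We also work at a single scale, where the estimate reduces to an upper bound for a polynomial in one variable.

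The underlying cancellation is due to Sampaio and da Silva. They introduced powers of the mean curvature as weights that eliminate its normal derivative, and they used the matching power of a cutoff. Once integrated against that power, our identity \eqref{eq:key} becomes the integral formula behind \cite[Proposition 3.3]{SS}, with $p=2n+1$. What is simpler here is how that formula is reached and how it is used. Testing a differential inequality against a high power of a bump function is the method of Mitidieri and Pohozaev \cite{MP}. The second formula of Lemma \ref{lem:basic} is the Euclidean case of \cite[Proposition 2.14]{BKO}, and the stability of the leaves of a minimal foliation is due to Oshikiri \cite{Osh82}. None of these results is assumed in the proof of Theorem \ref{thm:main}.

\section{Preliminaries}

\subsection{Setting and notation}

Let $n\ge1$, and let $B_R\subset\R^{n+1}$ be the open ball of radius $R$ about the origin. We consider a smooth codimension one foliation $\F$ of a ball or of $\R^{n+1}$. The leaves need not be properly embedded. Since the domain is simply connected, $\F$ has a smooth unit normal field $N$. We use Cartesian coordinates, sum over repeated indices, and put
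\[
h:=\partial_iN_i,\qquad P_{ij}:=\delta_{ij}-N_iN_j,\qquad T_i:=N_j\partial_jN_i .
\]

As $|N|=1$, the differential $DN$ takes its values in the tangent space $N^\perp$ of the leaf. In particular, $T=DN(N)$ is tangent to the leaves. On $N^\perp$ we have $DN=-A$, where $A$ is the shape operator. So, in a basis adapted to $N^\perp\oplus\R N$, the matrix of $DN$ is block triangular with diagonal blocks $-A$ and $0$. If $H=\frac1n\tr A$ denotes the mean curvature, it follows that
\begin{equation}\label{eq:traces}
h=-nH,\qquad \partial_iN_j\,\partial_jN_i=\tr(A^2)=|A|^2\ge\frac{h^2}{n},
\end{equation}
by the symmetry of $A$ and the Cauchy--Schwarz inequality.

If $\F$ is CMC, then $\nabla h$ is normal to the leaves, and hence
\begin{equation}\label{eq:cmc}
P_{ij}\,\partial_jh=0,\qquad T_i\,\partial_ih=0 .
\end{equation}
A minimal leaf $L$ is \emph{stable} if $\int_L|A|^2\zeta^2\le\int_L|\nabla^L\zeta|^2$ for all $\zeta\in C_c^\infty(L)$.

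\subsection{Preliminary identities}

\begin{lemma}\label{lem:basic}
We have $\partial_jP_{ij}=-hN_i-T_i$ and $\partial_iT_i=|A|^2+N_j\partial_jh$.
\end{lemma}

\begin{proof}
By the product rule, $\partial_j(N_iN_j)=T_i+hN_i$ and
$\partial_i(N_j\partial_jN_i)=\partial_iN_j\,\partial_jN_i+N_j\partial_j\partial_iN_i$. Now use \eqref{eq:traces}.
\end{proof}

\section{Key results}

From now on $m:=2n$.

\subsection{A matrix with a signed double divergence}

\begin{lemma}\label{lem:key}
Every CMC foliation satisfies
\begin{equation}\label{eq:key}
\partial_i\partial_j\big(h^mP_{ij}\big)+\frac{m+2}{m+1}\,\partial_i\big(h^{m+1}N_i\big)
=h^m\Big(\frac{h^2}{m+1}-|A|^2\Big).
\end{equation}
In particular, \eqref{eq:intro} holds.
\end{lemma}

\begin{proof}
By \eqref{eq:cmc}, the factor $h^m$ passes through both derivatives in Lemma \ref{lem:basic}. Thus $\partial_j(h^mP_{ij})=-h^{m+1}N_i-h^mT_i$, and
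\[
\partial_i\partial_j\big(h^mP_{ij}\big)+\partial_i\big(h^{m+1}N_i\big)=-h^m|A|^2-h^mN_j\partial_jh .
\]
Adding
\[
\frac1{m+1}\,\partial_i\big(h^{m+1}N_i\big)=\frac{h^{m+2}}{m+1}+h^mN_j\partial_jh
\]
gives \eqref{eq:key}. Inequality \eqref{eq:intro} follows because $h^m\ge0$, $|A|^2\ge h^2/n$ and $m+1>2n$.
\end{proof}

\subsection{The estimate at unit scale}

\begin{proposition}\label{prop:unit}
There is a constant $C=C(n)$ such that $\int_{B_1}h^{m+2}\le C$ for every CMC foliation of $B_2$.
\end{proposition}

\begin{proof}
Fix, once and for all, $\chi\in C_c^\infty(B_2)$ with $\chi\ge0$ and $\chi=1$ on $B_1$. Multiply \eqref{eq:intro} by $\varphi:=\chi^{m+2}$ and integrate by parts:
\[
\frac1{2n}\int_{B_2}h^{m+2}\varphi\le\int_{B_2}\Big(\frac{m+2}{m+1}\,h^{m+1}N_i\,\partial_i\varphi-h^mP_{ij}\,\partial_i\partial_j\varphi\Big).
\]
Here $|N_i|\le1$ and $|P_{ij}|\le1$, while $|\partial_i\varphi|$ and $|\partial_i\partial_j\varphi|$ are at most fixed multiples of $\chi^{m+1}$ and $\chi^m$, respectively. Hence $w:=\chi|h|$ satisfies
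\[
\int_{B_2}w^{m+2}\le K\int_{B_2}\big(w^{m+1}+w^m\big),\qquad K=K(n).
\]
The polynomial $2K(t^{m+1}+t^m)-t^{m+2}$ is bounded above on $[0,\infty)$, say by $M=M(n)$. Therefore
\[
\int_{B_1}h^{m+2}\le\int_{B_2}w^{m+2}\le\int_{B_2}\Big(2K\big(w^{m+1}+w^m\big)-w^{m+2}\Big)\le M\,|B_2| . \qedhere
\]
\end{proof}

\section{Proof of the main results}

\subsection{Proof of Conjecture \ref{conj:minimal}}

\begin{theorem}[Sampaio--da Silva]\label{thm:main}
All leaves of a CMC foliation of $\R^{n+1}$ are minimal and stable.
\end{theorem}

\begin{proof}
For $R>0$, the image of the foliation under $x\mapsto x/R$ is again CMC. Its unit normal is $N(Rx)$, which has divergence $R\,h(Rx)$. Proposition \ref{prop:unit} gives
\[
C\ge\int_{B_1}\big(R\,h(Rx)\big)^{2n+2}\,dx=R^{\,n+1}\int_{B_R}h^{2n+2}.
\]
Letting $R\to\infty$, we obtain $h\equiv0$. So every leaf is minimal.

Lemma \ref{lem:basic} now reads $\divg T=|A|^2$. Differentiating $\langle T,N\rangle=0$ along $N$ gives $\langle\nabla_NT,N\rangle=-|T|^2$. So the divergence of $T$ on a leaf $L$ is
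\[
\divg_LT=\divg T-\langle\nabla_NT,N\rangle=|A|^2+|T|^2 .
\]
For $\zeta\in C_c^\infty(L)$, the divergence theorem on $L$ yields
\[
0=\int_L\divg_L(\zeta^2T)=\int_L\Big(|A|^2\zeta^2+|\zeta T+\nabla^L\zeta|^2-|\nabla^L\zeta|^2\Big).
\]
Dropping the middle term shows that $L$ is stable.
\end{proof}

\subsection{Proof of Conjecture \ref{conj:flat} for \texorpdfstring{$n\le6$}{n at most 6}}

This subsection, unlike the rest of the article, quotes a deep result. The stable Bernstein theorem says that, for $n\le6$, a complete, connected, two-sided, stable minimal hypersurface immersed in $\R^{n+1}$ is a hyperplane. It is trivial for $n=1$, and the sources for $2\le n\le6$ are listed in the proof of \cite[Corollary 4.2]{SS}.

\begin{corollary}[Sampaio--da Silva]\label{cor:low}
For $n\le6$, the leaves of a CMC foliation of $\R^{n+1}$ are parallel hyperplanes.
\end{corollary}

\begin{proof}
The leaves are complete because $\R^{n+1}$ is, and two-sided because $N$ is globally defined. By Theorem \ref{thm:main} and the stable Bernstein theorem, they are hyperplanes. Being disjoint, they are parallel.
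\end{proof}

\end{document}
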